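# The finiteness problem for Hecke–Kiselman monoids is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hecke–Kiselman monoids of arbitrary finite mixed graphs, with both arrows and unoriented edges. We prove a normal form theorem, solve the word problem in polynomial time, and construct a finite automaton recognizing the shortest words. It follows that every Hecke–Kiselman algebra is an automaton algebra and that finiteness of the monoid is decidable. We then show that deciding finiteness is PSPACE-complete.

## 1. Introduction

Let $\Theta$ be a finite simple mixed graph with vertex set $S$, and put $n=|S|$. For distinct vertices, write $s\perp t$ if they are not adjacent, $s\sim t$ for an unoriented edge, and $s\to t$ for an arrow. The Hecke–Kiselman monoid $\mathrm{HK}_\Theta$ of Ganyushkin and Mazorchuk [GM] is generated by $S$, with relations

$$s^2=s,\qquad st=ts\ \ (s\perp t),\qquad sts=tst\ \ (s\sim t),\qquad sts=tst=st\ \ (s\to t).$$

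### Previous results

If there are no arrows, $\mathrm{HK}_\Theta$ is a 0-Hecke monoid. It is finite exactly when the components of $\Theta$ have type ADE, and its normal forms are regular [BH].

If there are only arrows, $\mathrm{HK}_\Theta$ is finite exactly when $\Theta$ is acyclic [KM, AD1]. In this case Męcel and Okniński [MO] found a Gröbner basis and proved the automaton property. Aragona and D'Andrea [AD2] gave a normal form. Okniński and Wiertel [OW] characterized the Noetherian algebras, and Wiertel [Wi] computed the Gelfand–Kirillov dimension.

For mixed graphs, the basic question is which $\mathrm{HK}_\Theta$ are finite. It is recorded as open in [AD1, AVZ, MO]. Aragona and D'Andrea [AD1] settled it for at most four vertices. They showed that acyclicity together with the ADE condition is necessary but not sufficient. Their counterexample has edges $a\sim b$, $c\sim d$ and all four arrows from $\{a,b\}$ to $\{c,d\}$. To my knowledge, neither finiteness nor the word problem was known to be decidable for general mixed graphs.

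### New results

The replacements $st\leftrightarrow ts$ for $s\perp t$ and $sts\leftrightarrow tst$ for $s\sim t$ are called *moves*. They generate an equivalence relation $\equiv$ on words.

An *R-step* from a vertex $s$ is one of the following words:

* a *single step* $t$, where $s\perp t$ or $s\to t$, which leads from $s$ to $s$;
* a *double step* $ts$, where $s\sim t$, which leads from $s$ to $t$.

An *R-track* from $r$ to $s$ is a concatenation of successive R-steps leading from $r$ to $s$. It may be empty if $r=s$. *L-steps* and *L-tracks* are defined in the same way, with $t\to s$ in place of $s\to t$. Consider the rules

$$\text{(R)}\quad r\,y\,s\Rightarrow r\,y\qquad(y\text{ an R-track from }r\text{ to }s),$$
$$\text{(L)}\quad r\,y\,s\Rightarrow y\,s\qquad(y\text{ an L-track from }r\text{ to }s).$$

A *reduct* of $w$ is obtained by applying one rule to a factor of a word equivalent to $w$. A word with no reduct is *irreducible*.

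**Theorem A.** For every $\Theta$, two irreducible words represent the same element of $\mathrm{HK}_\Theta$ if and only if they are $\equiv$-equivalent. In particular, the irreducible words are exactly the shortest representatives.

**Theorem B.** The irreducible words form a regular language, recognized by an explicit automaton. The word problem is solvable in polynomial time, even with $\Theta$ part of the input. For every field $K$ and every deg-lex order, $K[\mathrm{HK}_\Theta]$ is an automaton algebra. Hence its growth series is rational, and its growth is either exponential or polynomial of integer degree.

**Theorem C.** Deciding whether $\mathrm{HK}_\Theta$ is finite is PSPACE-complete. This remains true when the unoriented edges form a matching.

The automaton gives a necessary and sufficient condition: $\mathrm{HK}_\Theta$ is finite if and only if the automaton has no reachable cycle. Theorem C limits how far this condition can be simplified. Unless NP = PSPACE, neither finiteness nor infiniteness has certificates verifiable in polynomial time. The Noetherian problem, solved for oriented graphs in [OW], inherits this obstruction.

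**Corollary D.** For every field $K$, deciding whether $K[\mathrm{HK}_\Theta]$ is right Noetherian is PSPACE-hard.

Rules with only single steps are those of [KM, MO, AD2]. Double steps are the elementary conjugators of Coxeter theory [De], and their effect on the four-vertex example appears in [AD1].

## 2. Preliminaries

We use two Coxeter groups on $S$. In both, $m_{st}=2$ if $s\perp t$ and $m_{st}=3$ if $s\sim t$. For an arrow, put $m_{st}=2$ in $W$ and $m_{st}=\infty$ in $\widehat W$.

Both groups act on $\bigoplus_s\mathbb R\alpha_s$ by their geometric representations. Roots and actions refer to $W$ unless we say "in $\widehat W$". Thus $t(v)=v-(v,\alpha_t)\alpha_t$, where $(\alpha_s,\alpha_t)$ is $2$ if $s=t$, is $-1$ if $s\sim t$, and is $0$ otherwise.

Let $\varphi_t(v)$ be the sum of the coefficients of $v$ at the vertices joined to $t$ by an arrow, in either direction. In $\widehat W$, the letter $t$ sends $v$ to $t(v)+2\varphi_t(v)\alpha_t$. So the two actions of $t$ agree on $v$ when $\varphi_t(v)=0$.

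*Reduced* always means reduced in $\widehat W$. A letter is *initial* (*final*) in $u$ if some word equivalent to $u$ begins (ends) with it. The first two facts below are standard [BB].

**(F1)** A word is reduced if and only if no equivalent word has a factor $ss$. Reduced words for the same element of $\widehat W$ are equivalent. In particular, we may cancel in equivalences between reduced words.

**(F2)** For reduced $u$, the following are equivalent: $s$ is final in $u$; $us$ is not reduced; $u\alpha_s<0$ in $\widehat W$. If $s\ne t$ are both final, then either $s\perp t$ and $u\equiv u'st$, or $s\sim t$ and $u\equiv u'sts$. The symmetric statements hold for initial letters.

The *label* of position $i$ in $t_1\cdots t_m$ is the root $t_1\cdots t_{i-1}\alpha_{t_i}$ of $W$.

**(F3)** If $w\equiv ut$ is reduced, then deleting a suitable position of $w$ gives a word equivalent to $u$. This position has the same label as the last position of $ut$. The symmetric statement holds for $w\equiv tu$.

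Indeed, match the positions on the two sides of a move in reverse order. Matched positions have equal labels, and deleting them gives equal elements of $\widehat W$.

Call a track *strong* if none of its single steps uses an arrow. A strong track $y$ from $r$ to $s$ satisfies $ry\equiv ys$, and $y\alpha_s=\alpha_r$ in $\widehat W$. Every track from $r$ to $s$ satisfies $y\alpha_s=\alpha_r$ in $W$.

**(F4)** If $ry$ is reduced and $ry\equiv ys$, then $y$ is equivalent to a strong track from $r$ to $s$.

Indeed, if $y$ begins with $b$, then $r$ and $b$ are distinct initial letters of $ry$. By (F2), $y$ begins, up to equivalence, with a strong step from $r$. Cancel this step and use induction.

**(F5)** Let $u$ be reduced and $J\subseteq S$. Suppose that $u^{-1}\alpha_b$, computed in $\widehat W$, is supported in $J$ for every initial letter $b$ of $u$. Then all letters of $u$ lie in $J$.

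Indeed, write $u\equiv u_1u_2$ with $u_2\in\widehat W_J$ and $u_1$ minimal in $u\widehat W_J$. If $u_1$ had an initial letter $b$, then $u_1^{-1}\alpha_b$ would be a negative root supported in $J$. But $u_1$ preserves the signs of such roots.

Finally, the *heap order* on the positions of a word is generated by $i\prec j$ whenever $i<j$ and the two letters are equal or adjacent in $\Theta$. Its linear extensions give exactly the words obtainable by commutations.

## 3. Proof of Theorem A

Define

$$D(u)=\{s: u\equiv x\,r\,y\text{ for some R-track }y\text{ from }r\text{ to }s\},$$
$$D'(v)=\{r: v\equiv y\,s\,z\text{ for some L-track }y\text{ from }r\text{ to }s\}.$$

In a word $usv$, the displayed position is *R-marked* if $s\in D(u)$, and *L-marked* if $s\in D'(v)$. Up to equivalence, reducts are obtained by deleting marked positions from equivalent words.

Reversing all words and all arrows interchanges R and L. So each statement below has a *mirror* version.

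**Lemma 1.** Let $s\ne t$.

1. If $t\to s$, then $s\notin D(ut)$.
2. If $ut$ is reduced and $s\in D(ut)$, then $s\in D(u)$.
3. If $s\sim t$, $ust$ is reduced and $s\in D(ust)$, then $t\in D(u)$.

*Proof.* (1) Moves do not change which of $s,t$ occurs last. In a word $xry$, with $y$ an R-track from $r$ to $s$, the last of these two letters is $s$.

(2) Write $ut\equiv xry$ with $y$ an R-track from $r$ to $s$, and put $\eta=ut\alpha_s$. The labels of the positions in $ry$ have the following inner products with $\eta$:

| position | inner product |
|---|---|
| $r$ | $-2$ |
| first letter of a double step | $-1$ |
| single step | $0$ |
| second letter of a double step | $1$ |

The label of the last position of $ut$ has inner product $-(\alpha_s,\alpha_t)\in\{0,1\}$ with $\eta$. So the position deleted in (F3) lies in $x$, is a single step, or is the second letter of a double step $ba$. In the first two cases a track from $r$ to $s$ remains. In the third, $b$ is followed by a track from $b$ to $s$. Hence $s\in D(u)$.

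(3) Write $ust\equiv xry$ and repeat this argument. The inner product is now $1$. We obtain $us\equiv x'r'y'$, where $y'$ is a track from $r'$ to $s$, in one of two ways:

* (i) the deleted position is in $x$, and $r'=r$, $y'=y$;
* (ii) $y=y_0(ba)y'$ with $ba$ a double step, and $x'=xry_0$, $r'=b$.

The track $y'$ is strong. Otherwise write $y'=y_1cy_2$, where $c$ is the last step using an arrow, say $e\to c$. In $\widehat W$ we have $x'r'y_1c\,\alpha_e=us\,\alpha_s<0$. Then both $e$ and $c$ are final in $x'r'y_1c$, contrary to (F2).

In case (i), $ust\equiv xys$. By (F2), $ust\equiv u'tst$, so $t$ is final in $u$.

In case (ii), $us\equiv x'y's$, so $u\equiv xry_0y'$. Also $x'bay'\equiv ust\equiv x'by't$, so $ay'\equiv y't$. By (F4), $y'$ is equivalent to a track from $a$ to $t$. Since $y_0$ leads from $r$ to $a$, we get $t\in D(u)$. ∎

**Lemma 2.** Suppose $w,w'$ differ by one move and $w$ has an R-marked position. Then $w$ and $w'$ have R-marked positions whose deletions give equivalent words. Consequently, every word with an R-reduct has an R-marked position.

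*Proof.* Write $w=u\rho v$ and $w'=u\rho'v$, where the move involves $s$ and $t$. Take the first R-marked position of $w$. By (F2), the prefix before it is reduced. If this position lies in $u$ or $v$, use the same position in $w'$.

Otherwise Lemma 1 shows that $s$ or $t$ lies in $D(u)$, say $s$. For a commutation, deleting the marked $s$ from $ustv$ and from $utsv$ gives $utv$. For a braid move, deleting the first $s$ of $sts$ and the last $t$ of $tst$ gives $utsv$ in both cases. ∎

Call two words *joinable* if they lead to equivalent words by repeatedly taking reducts.

**Lemma 3.** Let $w=x\,r\,y\,s\,z$ be reduced, with $y$ an R-track from $r$ to $s$. Suppose that no R-reduct of $w$ is joinable with an L-reduct of $w$. Then every L-marked position lies in $x$, is a single step of $y$, or is the second letter of a double step of $y$. In particular, the displayed $s$ remains R-marked after deleting that position.

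*Proof.* If the L-marked position is the displayed $s$, the two deletions coincide. If it lies in $z$, they can be performed in either order. Both possibilities are therefore excluded.

Applying the mirror of Lemma 1 one step at a time gives:

$(*)$ If $y'$ is an R-track from $a$, the word $y'v$ is reduced, and $a\in D'(y'v)$, then $y'$ is strong.

If $r$ were L-marked, $(*)$ would give $rys\equiv yss$, which is not reduced.

It remains to exclude the first letter $b$ of a double step. In that case $w=x_1\,ba\,y_2\,s\,z$, where $a\in D(x_1)$ and $y_2$ is an R-track from $b$ to $s$. The mirror of Lemma 1(2) gives $b\in D'(y_2sz)$, so $y_2$ is strong by $(*)$. Thus $y_2sz\equiv bz'$, where $z'=y_2z$, and $w\equiv x_1babz'$. Since $b\in D'(abz')$, the mirror of Lemma 1(3) gives $a\in D'(z')$.

Now the R-reduct $x_1baz'$ and the L-reduct $x_1abz'$ have the common reduct $x_1bz'$. This is a contradiction. ∎

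**Proof of Theorem A.** The rules hold in $\mathrm{HK}_\Theta$, by induction on the number of steps in a track. Conversely, moves and rules include all the defining relations. It therefore suffices to show that every word reduces to a unique irreducible class.

Use induction on the length of $w$. On shorter words, joinability is an equivalence relation. We must show that all reducts of $w$ are joinable.

*Two R-reducts.* By Lemma 2, it suffices to compare deletions of two R-marked positions in the same word. If neither position is last, apply induction to a proper prefix. Otherwise $w=w_0s$ with $s\in D(w_0)$, and the two reducts are $w_0$ and $w_1s$, where $w_1$ is an R-reduct of $w_0$.

Write $w_0\equiv xry$, with $y$ an R-track from $r$ to $s$. By Lemma 2, $xry$ has an R-marked position. Delete it. If it was the first letter of a double step $ba$, also delete the following $a$, which is now R-marked.

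The resulting word $w_2$ still satisfies $s\in D(w_2)$. Indeed, if $r$ or $b$ was deleted, that letter belongs to $D$ of the preceding prefix, and the rest of the track leads from it to $s$. The other cases are as in Lemma 1(2).

Thus $w_2s\Rightarrow w_2$. By induction, $w_0,w_1,w_2$ are joinable. Hence so are $w_1s$, $w_2s$, $w_2$ and $w_0$.

*Two L-reducts.* This is the mirror case.

*An R-reduct and an L-reduct.* It now suffices to find one joinable pair. Suppose there is none. Then $w$ is reduced, since shortening a factor $ss$ is both an R-reduction and an L-reduction.

Take $w=xrysz$ as in Lemma 3. By the mirror of Lemma 2, this word has an L-marked position, say $w=x_1tv$. We claim:

$(**)$ Every $v'\equiv v$ has a position that is R-marked in both $x_1tv'$ and $x_1v'$.

If $t$ lies in $x$, apply Lemma 2 to $v$, which contains $rys$. Otherwise, by Lemma 3, $t$ ends a step of $y$. Let $a$ be the vertex to which this step leads. Then $a\in D(x_1)\cap D(x_1t)$, and $v=y_2sz$ for a track $y_2$ from $a$ to $s$.

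Temporarily add a vertex $\diamond$ with an arrow to it from every vertex of $S$. The word $a\diamond v$ has an R-marked position. By Lemma 2 for the enlarged graph, so does $a\diamond v'$, necessarily inside $v'$. Let this position carry the letter $e$ and follow the prefix $u$ of $v'$. No move involves $\diamond$, so either $e\in D(u)$ or $u$ is equivalent to a track from $a$ to $e$. Both alternatives prove $(**)$.

Since $t\in D'(v)$, we may choose $v'=p\,t'q$, with $p$ an L-track from $t$ to $t'$. Let $\sigma$ be the position given by $(**)$. It remains R-marked after deleting $t$. By the mirror of Lemma 3, $t$ remains L-marked after deleting $\sigma$. The two reducts therefore have a common reduct, a contradiction. ∎

## 4. Recognizing tracks without performing moves

Call a word equivalent to an R-track a *ribbon*, with the same endpoints. Irreducibility can be tested using ribbons that occur literally as factors.

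**Lemma 4.** A word has an R-reduct if and only if it has a factor $r\,u\,s$ in which $u$ is a reduced ribbon from $r$ to $s$.

*Proof.* Sufficiency is clear. For necessity, take a shortest factor with an R-reduct. By Lemma 2 and minimality, it has the form $rus$ with $s\in D(ru)$ and $ru$ reduced.

Write $ru\equiv xr'y$, with $y$ a track from $r'$ to $s$. By (F3), deleting one position of $xr'y$ gives a word equivalent to $u$. If this position is the first letter of a double step, the second letter becomes R-marked. If it is any other position except $r'$, then $s\in D(u)$. Either way $us$ has an R-reduct, contrary to minimality.

Hence $u\equiv xy$ and $rx\equiv xr'$. By (F4), $x$ is a ribbon from $r$ to $r'$, and the claim follows. ∎

### An intrinsic criterion

Fix $s\in S$ and a word $y=t_1\cdots t_m$. For a root $\gamma$ and a *time* $i\in\{0,\dots,m\}$, put

$$\gamma(i)=t_i\cdots t_1\gamma,\qquad \beta_i=\alpha_s(i).$$

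We impose four conditions. The first two are required at every position $i$.

**(C1)** $(\beta_{i-1},\alpha_{t_i})\in\{-1,0,1\}$.

**(C2)** $\varphi_{t_i}(\beta_i)\le1$, and no vertex $e$ with $t_i\to e$ lies in the support of $\beta_i$.

By (C1), every $\beta_i$ is positive. Call position $i$ a *pin* if $\varphi_{t_i}(\beta_i)=1$.

The roots $\gamma$ with $(\gamma,\alpha_s)=1$ fall into pairs $\{\gamma,\alpha_s-\gamma\}$. At each time at least one member of a pair is positive, since their sum is $\beta_i$. Call the pair *open* when both are positive. No pair is open when $\beta_i$ is simple.

A *passage* $P$ is a pair together with a maximal time interval during which it is open. Let $\gamma_P$ be the member that was positive just before the passage opened, and put $\delta_P=\alpha_s-\gamma_P$. While $P$ is open, the roots $\gamma_P(i)$ and $\delta_P(i)$ are coefficientwise between $0$ and $\beta_i$.

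The letter $t_i$ changes the signs only of $\pm\alpha_{t_i}$. Hence position $i$ opens one passage if the inner product in (C1) is $-1$, closes one if it is $1$, and does neither if it is $0$.

**(C3)** Whenever a passage $P$ closes, the member that becomes negative is $\gamma_P$.

If $\varphi_t(\beta_i)=1$, let $E(t,i)$ consist of

* all passages that have closed by time $i$;
* all passages $P$ open at time $i$ with $\varphi_t(\gamma_P(i))=0$.

For a pin $i$, put $E_i=E(t_i,i)$.

**(C4)** For any two pins $i,j$, the sets $E_i,E_j$ are comparable under inclusion. If $i\prec j$ in the heap order, then $E_i\subseteq E_j$.

Call $y$ *admissible for $s$* if (C1)–(C4) hold.

**Lemma 5.** Admissibility is invariant under moves.

*Proof.* Consider a move on letters $a,b$, and call the positions it occupies the *window*.

The numbers in (C1) are the inner products of $\alpha_s$ with the labels, and the move permutes the labels. Within the window, only the coefficients at $a$ and $b$ change. These vertices are not joined by an arrow. So (C2) is preserved, and whether a position in the window is a pin depends only on its letter.

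Each root changes sign at most once within the window, and the same roots do so in both words. If both members of a pair change sign, the negative one must change first. Thus every pair undergoes the same sequence of sign changes in both words. This identifies their passages and preserves (C3).

Next, if $t_i$ is not joined to $t$ by an arrow and $\varphi_t(\beta_i)=1$, then

$$E(t,i-1)=E(t,i).\tag{1}$$

Indeed, $t_i$ preserves $\varphi_t$. A passage closed at $i$ has $\gamma_P(i-1)=\alpha_{t_i}$, so it belongs to both sets. A passage opened at $i$ has $\gamma_P(i)=\beta_i-\alpha_{t_i}$, so it belongs to neither.

By (1), the set attached to a pin in the window depends only on its letter and is the same in both words. The sets attached to the other pins are unchanged.

A commutation does not change the heap. For $aba\leftrightarrow bab$, the order between outside positions is unchanged. An outside position below (above) some position of the window is below (above) some $a$ and some $b$ in the window, in both words. Finally, in both windows some $a$ lies below some $b$, and some $b$ lies below some $a$. So (C4) imposes the same requirements on both words. ∎

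**Proposition 6.** Every ribbon from $s$ to $s'$ is admissible for $s$ and has $\beta_m=\alpha_{s'}$. Conversely, a reduced word with these two properties is a ribbon from $s$ to $s'$.

*Proof.* Along a track, a single step leaves $\beta$ unchanged. A double step $ba$ changes it by $\alpha_a\mapsto\alpha_a+\alpha_b\mapsto\alpha_b$. The passages correspond to the double steps, and the pins are the single steps using arrows. The set $E_i$ consists of the passages before pin $i$. So tracks are admissible, and Lemma 5 gives the first assertion.

For the converse, it suffices to show that a nonempty $y$ is equivalent to a word beginning with an R-step from $s$. After that step no passage is open, so the remainder is admissible for the new vertex and induction applies.

Suppose there is no such first step. Let $b$ be any initial letter of $y$. By Lemma 5, (C1) excludes $b=s$ and (C2) excludes $b\to s$. Since $b$ is not a single step, $b\sim s$. Let $P_b$ be the first passage of the pair $\{-\alpha_b,\alpha_s+\alpha_b\}$. It eventually closes, because $\beta_m$ is simple.

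*Step 1: there is a pin $j$ with $P_b\notin E_j$.*

Suppose not. Choose an equivalent word $b\,v\,c\cdots$ in which $c$ closes $P_b$. For $\gamma=\gamma_{P_b}$ we have $\gamma(1)=\alpha_s$.

At every position $i$ of $v$ we have $\varphi_{t_i}(\gamma(i))=0$. At a pin this is our assumption. Elsewhere it follows from $0\le\gamma(i)\le\beta_i$. So the two actions agree on this root throughout $v$, and (C3) gives $v^{-1}\alpha_s=\alpha_c$ in $\widehat W$. Therefore $vc\equiv sv$, and $y$ begins up to equivalence with the double step $bs$. This is a contradiction.

*Step 2: choose a minimal pin.*

By (C4), there is a smallest set $E$ among the $E_j$. By Step 1, it contains no $P_b$. Choose a heap-minimal pin $j$ with $E_j=E$. By (C4), no pin lies below it.

Using commutations, write $y=u\,t\,y'$, where $t$ is this pin and $u$ consists of the positions below it. We continue to call its position $j$. Then $u$ contains no pins, and this remains true after moves within $u$.

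Let $b$ be an initial letter of $u$, and write $u\equiv bu'$. Since $P_b\notin E_j=E(t,j-1)$, this passage is still open at the end of $u$. Moreover, the root

$$d_b:=\delta_{P_b}(j-1)=-u^{-1}\alpha_b$$

satisfies

$$0\le d_b\le\beta_{j-1},\qquad \varphi_t(d_b)=0.\tag{2}$$

There are no pins in $bu'$, so the two actions agree on $\delta_{P_b}$ throughout $u'$. Hence $d_b=-u^{-1}\alpha_b$ holds in $\widehat W$ as well.

By (2) and (F5), no letter of $u$ is joined to $t$ by an arrow. It follows that $\varphi_t(\alpha_s)=\varphi_t(\beta_j)=1$. So $s$ and $t$ are joined by an arrow, and $s$ does not occur in $ut$. In particular $s$ lies in the support of $\beta_j$, and (C2) forces $s\to t$.

*Step 3: $t$ commutes with $u$.*

Let $P$ be the first passage of $y$ to close. It is the first passage of its pair, so $\delta_P$ is negative at time $0$. Thus $\gamma_P=\alpha_s-\delta_P$ has a positive coefficient at $s$. By (C3), $P$ cannot close before the letter $s$ occurs.

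So $s$ occurs in $y'$, and the coefficients of $\beta_i$ do not decrease before its first occurrence. At that occurrence, (C2) says that $t$ is outside the support of $\beta$. Hence $t$ is outside the supports of both $\beta_{j-1}$ and $\beta_j$.

This gives $(\beta_{j-1},\alpha_t)=0$, so no vertex $e\sim t$ lies in the support of $\beta_{j-1}$. By (2), each $d_b$ is supported in $\{e:e\perp t\}$. Now (F5) gives $ut\equiv tu$. Thus $y$ begins up to equivalence with the single step $t$, a contradiction. ∎

## 5. The automaton

We use the theorem of Brink and Howlett [BH]; see also [BB, §4.7]. The set $\Sigma$ of small roots of $W$ is finite and contains the simple roots. Moreover, $t\beta\in\Sigma$ whenever $\beta\in\Sigma$ and $|(\beta,\alpha_t)|<2$. So (C1) keeps every $\beta_i$ in $\Sigma$.

Let $N$ be the number of positive roots that are coefficientwise at most some small root. This number is finite. If $W$ is finite, the ADE classification gives $N\le2n^2$.

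### Testing admissibility

After reading $k$ letters, a *tester* stores $\beta_k$ and the open passages, each represented by $\gamma_P(k)$. It updates these data by applying the next reflection and adding or removing at most one passage. These data suffice to check (C1)–(C3). At a pin $k$, they also determine which open passages belong to $E_k$.

A failure of (C4) consists of pins $i<j$ and a passage $P\in E_i\setminus E_j$, such that either $i\prec j$ or some passage lies in $E_j\setminus E_i$. Here $P$ is necessarily open from time $i$ to time $j$.

To detect this, the tester also stores all *probes*. A probe at time $k$ is a pair $(P,x)$, with $P$ open, for which there is a pin $i\le k$ such that $P\in E_i$ and one of the following holds:

* $x$ is the letter at a position $l\le k$ with $i\preceq l$;
* $x$ is an open passage not in $E_i$;
* $x$ is a special symbol $\top$, and some passage not in $E_i$ has already closed.

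On reading $t_k$, update the probes as follows.

1. If $Q$ closes, discard probes with first entry $Q$, and replace each $(P,Q)$ by $(P,\top)$.
2. If $Q$ opens, add $(P,Q)$ for each existing first entry $P$.
3. Add $(P,t_k)$ whenever $(P,x)$ is present for a letter $x$ equal or adjacent to $t_k$.
4. If $k$ is a pin, add $(P,t_k)$ for each open $P\in E_k$, and add $(P,Q)$ for each such $P$ and each open $Q\notin E_k$.

Condition (C4) fails at a pin $k$ exactly when some probe $(P,x)$ has $P\notin E_k$ and $x\in\{t_k,\top\}\cup E_k$. The tester dies when any condition fails. It is deterministic and uses $O(N(N+n))$ bits.

### Testing irreducibility

After each letter $r$ of the input, start a tester at $\alpha_r$. Reject the input if a letter $s$ is about to be read while some live tester has root $\alpha_s$.

By Lemma 4 and Proposition 6, every word with an R-reduct is rejected. Conversely, a rejected word has a factor $rus$ where $u$ is admissible for $r$ and ends at the root $\alpha_s$. If $u$ is reduced, it is a ribbon. If not, it is equivalent to a word containing two equal consecutive letters. In both cases the input has an R-reduct.

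Distinct live testers have distinct roots. Indeed, when a tester starts at $\alpha_r$, an older tester with the same root would have had root $-\alpha_r$ one letter earlier, which is impossible. Subsequent letters act bijectively. So at most $N$ testers are alive at once.

A word has an L-reduct for $\Theta$ exactly when it has an R-reduct for the graph with all arrows reversed. Run the two machines together. We obtain a deterministic automaton $\mathcal A_\Theta$ accepting exactly the irreducible words, with states of $O(N^2(N+n))$ bits. We regard rejection as an undefined transition, so all states are accepting.

**Proof of Theorem B.** Regularity has just been proved.

Admissibility of a given word can be checked in polynomial time. A word of length $m$ has at most $m$ passages, and under (C1) the stored roots have coefficients at most $m+1$.

To find an R-reduct, choose a shortest factor $rus$ with $u$ admissible for $r$ and ending at $\alpha_s$. Then $u$ is reduced, since otherwise Lemma 4 would supply a shorter such factor. So $u$ is a ribbon, and $s$ may be deleted. Treat L-reducts in the same way, deleting $r$. Repeating this makes a word irreducible in polynomial time. By Theorem A and (F1), two irreducible words can then be compared using the faithful integer matrix representation of $\widehat W$.

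The deg-lex normal words of $\mathrm{HK}_\Theta$ are the irreducible words that are ShortLex normal forms in $\widehat W$. ShortLex normal forms in a Coxeter group are regular [BH], so this intersection is regular. This is the automaton property. The growth statements are its standard consequences [Uf]. ∎

**The upper bound in Theorem C.** Commuting idempotents satisfy the arrow relations. Hence the 0-Hecke monoid of $W$, which has cardinality $|W|$, is a quotient of $\mathrm{HK}_\Theta$.

First test whether the components formed by the unoriented edges have type ADE. If not, $\mathrm{HK}_\Theta$ is infinite. If they do, the states of $\mathcal A_\Theta$ have $O(n^6)$ bits and its transitions are computable in polynomial time.

By Theorem A, the monoid is infinite exactly when $\mathcal A_\Theta$ has a reachable cycle. Such a cycle can be found nondeterministically in polynomial space. By Savitch's theorem, finiteness is in PSPACE. ∎

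## 6. PSPACE-hardness

The language of irreducible words is regular and closed under taking factors. Therefore $\mathrm{HK}_\Theta$ is infinite if and only if there is a periodic bi-infinite word all of whose finite factors are irreducible. Call such a periodic word *good*.

### 6.1. A scheduling problem

Let $F(p,q,e)$ be a CNF formula, where $p,q$ are tuples of $d$ variables and $e$ is a further tuple. It defines a digraph on $\{0,1\}^d$, with an arc from $p$ to $q$ when $F(p,q,e)$ holds for some $e$.

Deciding whether this digraph has a directed cycle is PSPACE-hard. This is a form of periodic satisfiability [Or], and we recall the argument. Take a deterministic polynomial-space machine that always halts. Equip its configurations with a sufficiently long binary step counter, which is not allowed to overflow. Add an arc from each accepting configuration to the initial configuration with counter zero. A cycle exists exactly when the machine accepts. The arc relation has a polynomial-size CNF description with auxiliary variables.

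Introduce a *token* $x_\ell$ for each literal $\ell$ in the variables $p,q,e$. Introduce a token $y_\ell$ for each literal in the variables $q$, and write $\ell'$ for the corresponding literal in $p$. Define two families of sets of tokens:

* $\mathcal C_0$ contains $\{x_\ell:\ell\in c\}$ for each clause $c$ of $F$, all sets $\{x_\ell,x_{\neg\ell}\}$, and all sets $\{y_\ell,x_{\ell'}\}$;
* $\mathcal C_1$ contains all sets $\{x_\ell,x_{\neg\ell}\}$ and all sets $\{x_\ell,y_\ell\}$.

A *schedule* is a periodic sequence $(X_k,Y_k)_{k\in\mathbb Z}$ of pairs of token sets such that:

* $X_k$ meets every member of $\mathcal C_0$, and $Y_k$ meets every member of $\mathcal C_1$;
* no $x$-token lies in $X_k\cap Y_k$, and no $y$-token lies in $Y_k\cap X_{k+1}$.

**Lemma 7.** A schedule exists if and only if the digraph of $F$ has a cycle.

*Proof.* In a schedule, $X_k$ contains exactly one of $x_\ell,x_{\neg\ell}$. So it defines an assignment, which satisfies $F$. For a literal $\ell$ in $q$,

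$$x_\ell\in X_k\implies x_\ell\notin Y_k\implies y_\ell\in Y_k\implies y_\ell\notin X_{k+1}\implies x_{\ell'}\in X_{k+1}.$$

Thus the value of $q$ at stage $k$ is the value of $p$ at stage $k+1$. This gives a cycle.

Conversely, take a periodic sequence of satisfying assignments along a cycle. If $\ell$ is true at stage $k$, put $x_\ell$ in $X_k$ and $y_\ell$, when defined, in $Y_k$. Otherwise put $x_\ell$ in $Y_k$ and $y_\ell$ in $X_{k+1}$. This is a schedule. ∎

### 6.2. The graph

We use vertices called *gates*. Each gate $G$ is either *upper* or *lower*, and has two input sets $I_1(G),I_2(G)$ of vertices. Three upper gates $r_0,r_1,r_2$ will be specified below. Subscripts are taken modulo $3$. Begin with the following gates, treating $\mathcal C_0$ and $\mathcal C_1$ as disjoint indexed families.

| gate | side | $I_1$ | $I_2$ |
|---|---|---|---|
| $K_C$, for $C\in\mathcal C_a$, $a=0,1$ | lower | $\{r_a,r_{a+1}\}$ | $C\cup\{r_{a+2}\}$ |
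| $H_C$, for each such $C$ | upper | $\{K_C\}$ | $\{K_C\}$ |
| $A_a$, for $a\in\mathbb Z/3$ | lower | $\{r_a\}$ | $\{r_{a+1}\}$ |
| $B_a$, for $a\in\mathbb Z/3$ | upper | $\{A_a\}$ | $\{A_{a+1}\}$ |

By repeating members of $\mathcal C_0$, arrange that the total number of gates $H_C,B_a$ is a power of $4$. Make them the leaves of a complete binary tree. Each internal node is a new gate whose input sets are the singletons of its two children. Sides alternate by level, so the root is upper. Take three copies of the root, with the same two children. These are $r_0,r_1,r_2$.

The vertices of $\Theta_F$ are the tokens, the gates, and three further vertices $G',G^1,G^2$ for each gate $G$. The only unoriented edges are $G\sim G'$. The arrows are:

* from every upper gate and every token to every lower gate;
* $r_0\to x_\ell$ and $r_1\to y_\ell$;
* $z\to G^i\to G'$ for each lower gate $G$ and each $z\in I_i(G)$;
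* $G'\to G^i\to z$ for each upper gate $G$ and each $z\in I_i(G)$.

This graph is constructible in polynomial time. Each gate is adjacent to all its inputs. No arrow enters $\{G,G'\}$ when $G$ is upper, and no arrow leaves it when $G$ is lower.

**Lemma 8.** A periodic bi-infinite word on $\Theta_F$ is good if and only if it satisfies both conditions below.

**(P1)** If $v$ is a token or a vertex $G^i$, then between consecutive occurrences of $v$ there are both an in-neighbour and an out-neighbour of $v$.

**(P2)** For every gate $G$, the letters $G,G'$ alternate, if they occur at all. Any two consecutive positions carrying letters of $\{G,G'\}$ have a third position between them in the heap order.

*Proof.* A failure of (P1) allows a rule with only single steps.

Let $\{a,b\}=\{G,G'\}$, with $G$ upper. Every other letter is a single R-step from both $a$ and $b$. So a failure of alternation allows (R). If consecutive occurrences $b,a$ have nothing between them in the heap order, commutations make them adjacent. Together with the preceding $a$ and the following $b$, they give a factor $a\,y_1(ba)y_2\,b$ to which (R) applies. For lower gates, use (L).

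Conversely, both conditions on a finite factor are preserved by commutations. By (P2), the letters $G,G'$ never become adjacent. Thus no braid move or double step ever occurs. Condition (P1) and alternation exclude all rules with only single steps. ∎

### 6.3. From a good word to a schedule

Fix a good word. Let $f(z)$ be the number of occurrences of $z$ per period, and put $f(I)=\sum_{z\in I}f(z)$.

Consider an interval between consecutive occurrences of $G'$. It contains exactly one $G$. By (P1), it contains each $G^i$ at most once. The only neighbours of $G'$ are $G,G^1,G^2$. The neighbours of $G^i$ other than $G'$ form $I_i(G)$. Therefore the two heap chains required by (P2) give a subsequence of the interval of the form

$$G^i,\ z,\ G,\ z',\ G^j,\qquad \{i,j\}=\{1,2\},\quad z\in I_i(G),\quad z'\in I_j(G).\tag{3}$$

Call $(i,j)$ the *type* of the interval. From (3) we obtain

$$f(G)\le f(I_1(G)),\qquad f(G)\le f(I_2(G)),\qquad 2f(H_C)\le f(K_C).\tag{4}$$

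**Lemma 9.** If $f(G)=f(I_1(G))>0$, then a letter of $I_2(G)$ occurs between any two consecutive occurrences of letters of $I_1(G)$.

*Proof.* Each interval contains exactly one letter of $I_1(G)$, namely the one in (3). An interval of type $(2,1)$ cannot be followed by one of type $(1,2)$. Otherwise two consecutive occurrences of $G^1$ would have no letter of $I_1(G)$ between them, contrary to (P1). By periodicity, all intervals have the same type. The claim follows from (3). ∎

Some gate occurs, by (P1) and (P2). Following first inputs and using (4) shows that some $r_a$ occurs. Put $\mu=\max_a f(r_a)>0$.

Applying (4) down the tree shows that every leaf has frequency at least $\mu$. Hence

$$\mu\le f(B_a)\le f(A_a)\le f(r_a)\le\mu$$

for every $a$. For $C\in\mathcal C_a$, it follows that

$$2\mu\le2f(H_C)\le f(K_C)\le f(r_a)+f(r_{a+1})=2\mu.$$

So Lemma 9 applies to every $A_a$ and every $K_C$.

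Applied to the $A_a$, it shows that $r_0,r_1,r_2$ alternate pairwise, since their frequencies are equal. They therefore occur in a fixed cyclic order. Conditions (P1) and (P2) are invariant under reversal, so we may assume that the order is $r_0,r_1,r_2$.

Let $X_k$ be the set of tokens between the $k$-th $r_0$ and the next $r_1$. Let $Y_k$ be the set between that $r_1$ and the next $r_2$. Lemma 9 for the gates $K_C$ shows that these sets meet all members of $\mathcal C_0$ and $\mathcal C_1$, respectively.

The only in-neighbour of $x_\ell$ is $r_0$, and the only in-neighbour of $y_\ell$ is $r_1$. So (P1) gives both disjointness conditions, and we have a schedule.

### 6.4. From a schedule to a good word

Given a schedule, list each $X_k$ and $Y_k$ in a fixed order of the tokens. Let $\mathbf K_a$ list the gates $K_C$ with $C\in\mathcal C_a$. Let $U$ list, once each, all gates other than the $K_C$ and the $r_a$. Form the periodic word

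$$\prod_{k\in\mathbb Z}\bigl(r_0\,\mathbf K_0\,U\,X_k\;\;r_1\,\mathbf K_0\,\mathbf K_1\,Y_k\;\;r_2\,\mathbf K_1\bigr).$$

The tokens satisfy (P1). Indeed, between consecutive occurrences of a token there is its in-neighbour $r_0$ or $r_1$, followed by a lower gate.

For each gate $G$ there is a fixed ordering $(i,j)$ of $\{1,2\}$ with the following property: between consecutive occurrences of $G$, a letter of $I_i(G)$ is followed later by a letter of $I_j(G)$. There are three cases.

* For $K_C$, take $(i,j)=(2,1)$ and use the schedule conditions.
* For $H_C$, there are two intervening occurrences of $K_C$.
* Every other gate, and each of its two distinct inputs, occurs once per block, and their order is the same in every block.

Between each pair of consecutive occurrences of $G$, insert $G^i\,G'\,G^j$ just after the first letter of $I_i(G)$. Do this for the gates one after another. The word remains periodic.

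The vertices $G^1,G^2$ now satisfy (P1), and $G,G'$ alternate. Since $G$ is adjacent to its inputs, the heap chains

$$G\prec z\prec G^i\prec G'\prec G^j\prec z'\prec G$$

give (P2). By Lemma 8, the word is good.

Thus $\mathrm{HK}_{\Theta_F}$ is infinite if and only if the digraph of $F$ has a cycle. Since PSPACE is closed under complement, **Theorem C follows.** ∎

### 6.5. Proof of Corollary D

Obtain $\Theta^+$ from $\Theta$ by adding a vertex $c$ with an arrow to every vertex of $S$. Put $M=\mathrm{HK}_\Theta$ and $M^+=\mathrm{HK}_{\Theta^+}$. Since $cwc=cw$ for all $w$, the monoid $M^+$ is finite whenever $M$ is.

Sending the generators outside an induced subgraph to $1$ gives a retraction onto the monoid of that subgraph. Suppose that $u'c=ucv$, with $u,u'\in M$. If $v$ contained a letter $s\in S$, retraction onto $\{c,s\}$ would identify $cs$ with $c$ or $sc$. This contradicts Theorem A. So $v$ is a power of $c$, and retraction onto $S$ gives $u=u'$.

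Therefore the principal right ideals $ucM^+$, for $u\in M$, are pairwise incomparable. If $M$ is infinite, their finite unions yield an infinite ascending chain of right ideals. Hence $K[M^+]$ is right Noetherian exactly when $M$ is finite, and Theorem C applies. ∎

## References

[AD1] R. Aragona, A. D'Andrea, *Hecke–Kiselman monoids of small cardinality*, Semigroup Forum 86 (2013), 32–40.

[AD2] R. Aragona, A. D'Andrea, *Normal form in Hecke–Kiselman monoids associated with simple oriented graphs*, Algebra Discrete Math. 30 (2020), 161–171.

[AVZ] D. N. Ashikhmin, M. V. Volkov, W. T. Zhang, *The finite basis problem for Kiselman monoids*, arXiv:1411.0223.

[BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

[BH] B. Brink, R. B. Howlett, *A finiteness property and an automatic structure for Coxeter groups*, Math. Ann. 296 (1993), 179–190.

[De] V. V. Deodhar, *On the root system of a Coxeter group*, Comm. Algebra 10 (1982), 611–630.

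[GM] O. Ganyushkin, V. Mazorchuk, *On Kiselman quotients of 0-Hecke monoids*, arXiv:1006.0316.

[KM] G. Kudryavtseva, V. Mazorchuk, *On Kiselman's semigroup*, Yokohama Math. J. 55 (2009), 21–46.

[MO] A. Męcel, J. Okniński, *Gröbner basis and the automaton property of Hecke–Kiselman algebras*, arXiv:1811.09060.

[Or] J. B. Orlin, *The complexity of dynamic/periodic languages and optimization problems*, CWI Report OS-R8505, 1985.

[OW] J. Okniński, M. Wiertel, *Combinatorics and structure of Hecke–Kiselman algebras*, arXiv:1904.12202.

[Uf] V. A. Ufnarovskij, *Combinatorial and asymptotic methods in algebra*, in Algebra VI, Encyclopaedia Math. Sci. 57, Springer, 1995.

[Wi] M. Wiertel, *The Gelfand–Kirillov dimension of Hecke–Kiselman algebras*, arXiv:2301.06613.
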